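\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{\bf Sharp relations between isoperimetry and total variation decay on arbitrary graphs}
\author{Claude}
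\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\TV_n$ be the largest total variation distance between $n$-step lazy random walks started at adjacent vertices. We show that every graph contains a set whose diameter and log-volume are at most universal multiples of the displacement and entropy of the walk, and whose boundary-to-volume ratio exceeds the Cheeger constant by at most $4\TV_n$. For amenable graphs this removes all logarithmic factors and all degree dependence from a theorem of Hutchcroft and Lopez. For general graphs of maximum degree $M$ the ratio is $O(\sqrt{\TV_n\log M})$, and we construct graphs showing that this is optimal in both parameters. In particular, the linear bound is false without amenability. We also show that the resulting exponents for the isoperimetric profile cannot be improved.
\end{abstract}

\section{Introduction}

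If random walks started at adjacent vertices of a graph are hard to tell apart after $n$ steps, one expects to find a set of small boundary on the scale explored by the walk. Hutchcroft and Lopez \cite{HL}, quantifying a theorem of Salez \cite{Salez}, proved an inequality of this kind for amenable graphs of bounded degree, with logarithmic losses in the size of the set. In this paper we find the sharp form of their inequality on all graphs. The logarithms turn out to be unnecessary. The amenability hypothesis plays a real role: without it, the correct bound changes from linear to square root.

\medskip

We first fix notation. All graphs $G=(V,E)$ are simple, connected and locally finite, and have at least one edge. Distances and diameters refer to the graph metric $d$ of $G$. For a finite non-empty set $W\subseteq V$ with edge boundary $\partial W$, we put
\[
\deg(W)=\sum_{w\in W}\deg(w)\qquad\text{and}\qquad \phi(W)=\frac{|\partial W|}{\deg(W)}.
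\]
The \textbf{Cheeger constant} is $h=\inf_W\phi(W)$, and $G$ is \textbf{amenable} if $h=0$. With this convention finite graphs are amenable. Let $P$ be the transition matrix of the lazy random walk, with holding probability $1/2$. The \textbf{total variation profile}
\[
\TV_n=\sup_{x\sim y}\|P^n(x,\cdot)-P^n(y,\cdot)\|_{\TV}
\]
is non-increasing, starts from $\TV_0=1$, and has a limit $\TV_\infty$. The displacement and entropy of the walk from $x$ are
\[
D_n(x)=\sum_zP^n(x,z)\,d(x,z)\qquad\text{and}\qquad H_n(x)=-\sum_zP^n(x,z)\log P^n(x,z),
\]
and $D_n^*$ and $H_n^*$ are the suprema of $D_m(x)$ and $H_m(x)$ over $x\in V$ and $m\leq n$.

The main theorem of \cite{HL} states that an amenable graph with degrees at most $M$ contains, for each $n\geq 1$, a set $W$ with $\phi(W)\leq4\TV_n$ and
\begin{equation}\label{eq:HL}
\diam(W)\leq\min\Bigl\{2n,\,CD_n^*\log\frac1{\TV_n}\Bigr\},\quad
\log|W|\leq\min\Bigl\{2Mn,\,C(H_n^*+\log n)\log\frac1{\TV_n}\Bigr\},
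\end{equation}
where $C=C(M)$. Our first result is the following.

\begin{theorem}\label{thm:main}
For every graph $G$ and every $n\geq1$ there is a finite non-empty set $W\subseteq V$ such that
\[
\diam(W)\leq\min\{2n,\,24D_n^*\},\qquad \log\deg(W)\leq8H_n^*,\qquad\text{and}\qquad \phi(W)\leq h+4\TV_n.
\]
If the degrees of $G$ are at most $M$, then moreover
\begin{equation}\label{eq:cheeger}
h\leq2\sqrt{\TV_\infty\log(2eM)},\qquad\text{and hence}\qquad \phi(W)\leq6\sqrt{\TV_n\log(2eM)}.
\end{equation}
\end{theorem}

The set we construct lies in a ball of radius $n$, so it also satisfies the bound $\log|W|\leq2Mn$ of \eqref{eq:HL}.

One would like to delete the term $h$ and have $\phi(W)=O(\TV_n)$ on every graph of bounded degree. This is plausible, since $h=O(\TV_n)$ on Cayley graphs, and since $h\to0$ as $\TV_n\to0$ by \eqref{eq:cheeger}. Our second result, whose proof is the main part of the paper, shows that it is false, and that \eqref{eq:cheeger} is sharp up to a universal constant.

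\begin{theorem}\label{thm:example}
There is a universal constant $C$ such that for all integers $M\geq10$ and $\ell\geq1$ there is a quasi-transitive graph with degrees at most $M$ for which
\[
h\geq\frac1{10\ell}\qquad\text{and}\qquad \TV_\infty\leq\frac{C}{\ell^2\log M}.
\]
\end{theorem}

When $n$ is large, every finite set in these graphs, whatever its size, has boundary-to-volume ratio at least a constant multiple of $\sqrt{\TV_n\log M}$.

\begin{remark}
One statement does remain linear in $\TV_n$ without amenability. Every graph has a random partition in which \emph{all} cells obey the size bounds of Theorem~\ref{thm:main} and each edge is cut with probability at most $4\TV_n$; see Proposition~\ref{prop:partition}.
\end{remark}

The size of the set can also be controlled with no information beyond the total variation profile. Write $\Sigma_n=\sum_{k=0}^{n-1}\TV_k$, so that $\Sigma_n\leq n$.

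\begin{theorem}\label{thm:TVonly}
If the degrees of $G$ are at most $M$, then $H_n^*\leq\Sigma_n\log(2eM)$ for every $n\geq1$. If $G$ is also amenable, then for every real $R\geq6\Sigma_n$ there is a finite non-empty set $W$ with
\[
\diam(W)\leq2R,\qquad\log\deg(W)\leq8\Sigma_n\log(2eM),\qquad\text{and}\qquad\phi(W)\leq2\TV_n+\frac1R.
\]
\end{theorem}

Define the \textbf{isoperimetric profile} by $\Phi(v)=\inf\{\phi(W):\deg(W)\leq v\}$. Taking $n$ to be a small multiple of $(\log v)^{1/\alpha}$ in Theorem~\ref{thm:main} gives the next corollary. It removes a power of $\log\log v$ from \cite[Corollary 1.3]{HL}.

\begin{corollary}\label{cor:profile}
Let $G$ have bounded degrees and let $\alpha,\beta\in(0,1]$. If $\TV_n=O(n^{-\beta})$ and $H_n^*=O(n^\alpha)$, then $\Phi(v)=O((\log v)^{-\beta/\alpha})$. When $\beta<1$, the entropy hypothesis holds automatically with $\alpha=1-\beta$.
\end{corollary}

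The natural range of parameters is $1-2\beta\leq\alpha\leq1-\beta$. Above this range one can decrease $\alpha$. Below it one can increase $\beta$, at least on Cayley graphs, where $\TV_n=O(\sqrt{H_n^*/n})$ \cite{EK}. Inside it the exponent $\beta/\alpha$ is optimal.

\begin{theorem}\label{thm:exponents}
Let $0<\beta<1/2$, $1-2\beta<\alpha\leq1-\beta$, and $\gamma>\beta/\alpha$. There is an infinite $6$-regular graph with $\TV_n=O(n^{-\beta})$, $H_n^*=O(n^\alpha)$, and $\limsup_{v\to\infty}(\log v)^\gamma\Phi(v)=\infty$.
\end{theorem}

\begin{example}
Theorem~\ref{thm:main} loses only constants in the two test cases of \cite{HL}. On $\Z^d$ it produces sets of diameter $O(r)$ and ratio $O(1/r)$, giving the true order $\Phi(v)=O(v^{-1/d})$. On the lamplighter group $\Z_2\wr\Z$, where $H_n^*\asymp n^{1/2}$ and $\TV_n\asymp n^{-1/2}$ (see \cite{Gournay}), it gives the true order $\Phi(v)=O(1/\log v)$.
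\end{example}

\noindent\textbf{Relation to other work.}
The volume bound in \eqref{eq:HL} has already been improved in some settings. Gournay \cite{Gournay} bounds the $\ell^1$ gradient of a probability measure from below in terms of its entropy and the isoperimetric profile. On Cayley graphs, amenable or not, this yields sets of log-volume $O(H_n^*)$ and ratio $O(\TV_n)$. Theorem~\ref{thm:example} shows that this does not extend to all graphs with constants depending only on the degree. He also proves for groups that $\TV_n$ is bounded below by constant multiples of the reciprocal of the displacement and of the entropy increment. Lemmas~\ref{lem:TVlower} and~\ref{lem:entropy} are versions of these two inequalities for general graphs, with similar proofs; the second has logarithmic rather than linear dependence on the degree. Brena, Hutchcroft and M\"unch \cite{BHM} show, in transitive and finite settings, that the expected log-volume of a cell in the partition underlying \cite{HL} is comparable to the entropy, which also gives a volume bound free of logarithms there. To our knowledge, the simultaneous diameter and volume bounds for arbitrary graphs, the sharp inequality \eqref{eq:cheeger}, and Theorems~\ref{thm:example} and~\ref{thm:exponents} are new.

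The motivation in \cite{HL} came from graphs of non-negative Ollivier--Ricci curvature, which satisfy $\TV_n\leq\sqrt{20M/(n+1)}$ \cite{MS}. For these graphs our results give $\Phi(v)\leq CM\log M/\log v$ for $v\geq M\geq2$ with $C$ universal, the square of the bound in \cite{HL}. For fixed $M$ much more follows from the recent proofs of polynomial growth \cite{BHM,poly1,poly2}, so we do not pursue this application.

\medskip

\noindent\textbf{Notation.} The symbols $\preceq$, $\succeq$ and $\asymp$ denote relations holding up to positive constant factors. These constants are universal in Sections~\ref{sec:partition}--\ref{sec:example}.

\section{Construction of a partition with small cells}\label{sec:partition}

In this section we prove the first part of Theorem~\ref{thm:main}. We deduce it from the following proposition.

\begin{prop}\label{prop:partition}
For every graph and every $n\geq1$ there is a random partition of $V$ with the following properties. Every cell $W$ lies in a ball of radius $\min\{n,12D_n^*\}$ and satisfies $\log\deg(W)\leq8H_n^*$. Any two adjacent vertices lie in different cells with probability at most $4\TV_n/(1+2\TV_n)$.
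\end{prop}

The logarithms in \eqref{eq:HL} come from conditioning each walk on an event of probability $1-O(\TV_n)$. We instead discard a constant fraction of each measure $P^n(x,\cdot)$, in a way that varies slowly with $x$, so that no tail estimates are needed. Truncating at distance $R$ will cost $1/R$, and the next lemma shows that this is affordable. Note that $D_1(x)=1/2$ and $H_1(x)=\log2+\frac12\log\deg(x)$, so that for $n\geq1$
\begin{equation}\label{eq:onestep}
D_n^*\geq\tfrac12,\qquad H_n^*\geq\log2,\qquad\text{and}\qquad\sup_x\log\deg(x)\leq2H_n^*.
\end{equation}

\begin{lemma}\label{lem:TVlower}
If $n\geq1$ and $\diam(V)>12D_n^*$, then $\TV_n\geq1/(12D_n^*)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:TVlower}]
Choose $x,y$ at distance $k=\lceil4D_n^*\rceil\leq6D_n^*$ and let $f=\min\{d(x,\cdot)/k,1\}$. Then $P^nf(x)\leq D_n^*/k\leq1/4$ and $P^nf(y)\geq1-D_n^*/k\geq3/4$. Summing along a geodesic gives $k\TV_n\geq1/2$.
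\end{proof}

Fix $n\geq1$ and $R\in(0,\infty]$, and put $N=\exp(6H_n^*)\in[64,\infty]$, with the convention $1/\infty=0$. Let $\mu$ be the product of counting measure and Lebesgue measure on $\Omega=V\times[1/N,1]\times[0,1]$. For $x\in V$ and $\omega\in\Omega$ define
\[
A_x=\bigl\{(z,t,u)\in\Omega:\ t<P^n(x,z),\ d(x,z)/R\leq u\bigr\}\qquad\text{and}\qquad W_\omega=\{x\in V:\omega\in A_x\}.
\]
The coordinate $u$ acts as a random radius, a standard device in metric partitioning \cite{CKR}.

\begin{lemma}\label{lem:sets}
The sets just defined have the following properties.
\begin{enumerate}
\item Each $W_\omega$ lies in a ball of radius $\min\{n,R\}$ and satisfies $\deg(W_\omega)\leq\exp(8H_n^*)$.
\item $5/6-D_n(x)/R\leq\mu(A_x)\leq1$ for every $x\in V$.
\item $\mu(A_x\triangle A_y)\leq2\TV_n+1/R$ whenever $x\sim y$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sets}]
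If $\omega=(z,t,u)$, then every $x\in W_\omega$ has $d(x,z)\leq R$ and $P^n(x,z)>1/N$, and in particular $d(x,z)\leq n$. By reversibility, $\deg(W_\omega)/N\leq\sum_x\deg(x)P^n(x,z)=\deg(z)$. Together with \eqref{eq:onestep} this proves the first claim.

For the second claim the upper bound is clear, and
\[
\mu(A_x)=\sum_z\Bigl(P^n(x,z)-\frac1N\Bigr)_+\Bigl(1-\frac{d(x,z)}R\Bigr)_+\geq1-\sum_z\min\Bigl\{P^n(x,z),\frac1N\Bigr\}-\frac{D_n(x)}R.
\]
The last sum vanishes if $N=\infty$. Otherwise we use the inequality $\min\{p,1/N\}\log N\leq p\log(1/p)$ for $0\leq p\leq1/2$. It is clear for $p\leq1/N$, and follows for $1/N\leq p\leq1/2$ from the concavity of the right side, since $N\geq4$. All entries of $P$, and hence of $P^n$, are at most $1/2$, so the sum is at most $H_n(x)/\log N\leq1/6$.

Finally, if $(z,t,u)\in A_x\triangle A_y$, then either $t$ lies between $P^n(x,z)$ and $P^n(y,z)$, or $t$ is smaller than both and $u$ lies between $d(x,z)/R$ and $d(y,z)/R$. These two sets of triples have measure at most $2\TV_n$ and $1/R$ respectively.
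\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
Take $R=12D_n^*$ if $\diam(V)>12D_n^*$, and $R=\infty$ otherwise. In both cases every $W_\omega$ satisfies the required size bounds, and Lemmas~\ref{lem:TVlower} and~\ref{lem:sets} give $\mu(A_x)\geq3/4$ for all $x$ and $\mu(A_x\triangle A_y)\leq3\TV_n$ for all $x\sim y$.

We apply the Poisson coupling of \cite{AS}, which is also used in \cite{HL,BHM}. Consider a Poisson process on $\Omega\times[0,\infty)$ whose intensity is the product of $\mu$ and Lebesgue measure, regarding the last coordinate as time. Let $\omega_x$ be the first point to arrive in $A_x$, and partition $V$ according to the value of $\omega_x$. The cell of $x$ is contained in $W_{\omega_x}$. Two vertices $x\sim y$ are separated only if the first point to arrive in $A_x\cup A_y$ lies in $A_x\triangle A_y$. This has probability
\[
\frac{\mu(A_x\triangle A_y)}{\mu(A_x\cup A_y)}=\frac{2\mu(A_x\triangle A_y)}{\mu(A_x)+\mu(A_y)+\mu(A_x\triangle A_y)}\leq\frac{6\TV_n}{3/2+3\TV_n}=\frac{4\TV_n}{1+2\TV_n}.\qedhere
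\]
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
Let $F$ be a finite non-empty set, and let $W_1,W_2,\ldots$ be its non-empty intersections with the cells of the partition. Then $\sum_i\deg(W_i)=\deg(F)$. There are at most $\deg(F)/2$ edges inside $F$, and each one that is cut lies in the boundary of two pieces. Hence
\[
\E\sum_i|\partial W_i|\leq|\partial F|+\frac{4\TV_n}{1+2\TV_n}\deg(F),
\]
and with positive probability some piece has $\phi(W_i)\leq\phi(F)+4\TV_n/(1+2\TV_n)$. If $G$ is finite we take $F=V$. If $G$ is infinite, then $\TV_n>0$ by Lemma~\ref{lem:TVlower}, so the bound is at most $h+4\TV_n$ once $\phi(F)$ is close enough to $h$.
\end{proof}

\section{Estimates on the entropy, displacement and Cheeger constant}\label{sec:increments}

We now prove \eqref{eq:cheeger} and Theorem~\ref{thm:TVonly}. Both rest on bounding the growth of a quantity in one step of the walk by the total variation profile.

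\begin{lemma}\label{lem:entropy}
If the degrees of $G$ are at most $M$, then for every $x\in V$ and $k\geq0$,
\[
H_{k+1}(x)\leq\sum_yP(x,y)H_k(y)+\TV_k\log(2eM).
\]
Consequently $H_n^*\leq\Sigma_n\log(2eM)$ for every $n\geq1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Write $\nu_y=P^k(y,\cdot)$ and $\nu=P^{k+1}(x,\cdot)=\sum_yP(x,y)\nu_y$. If $P(x,y)>0$, then the density $r_y=d\nu_y/d\nu$ is at most $2M$. We have
\[
H_{k+1}(x)-\sum_yP(x,y)H_k(y)=\sum_yP(x,y)\int(r_y\log r_y-r_y+1)\,d\nu.
\]
Since $r\log r-r+1\leq(r-1)_+\log(2M)+(1-r)_+$ for $0\leq r\leq2M$, the integral is at most $\|\nu_y-\nu\|_{\TV}\log(2eM)$. By convexity,
\[
\sum_yP(x,y)\|\nu_y-\nu\|_{\TV}\leq\sum_{y,y'}P(x,y)P(x,y')\bigl(d(x,y)+d(x,y')\bigr)\TV_k=\TV_k.
\]
This proves the first claim, and the second follows by induction.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
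We may assume that $G$ is infinite, and use the classical comparison between entropy and spectral radius. By Cheeger's inequality \cite[Theorem 6.7]{LP}, the non-lazy transition operator has norm at most $1-h^2/2$ on $\ell^2(V,\deg)$. Thus $\|P\|\leq1-h^2/4$ and $P^m(x,z)\leq\sqrt M e^{-mh^2/4}$ for all $x,z$ and $m$. By Lemma~\ref{lem:entropy},
\[
\frac{mh^2}4-\frac12\log M\leq H_m^*\leq\Sigma_m\log(2eM).
\]
Since $\Sigma_m/m\to\TV_\infty$, this gives the first inequality in \eqref{eq:cheeger}. The second follows because $\TV_\infty\leq\TV_n\leq1$.
\end{proof}

For the displacement we use a symmetrization of the kind used for groups by Erschler and Karlsson \cite{EK}, with an average over a finite set in place of group invariance.

\begin{lemma}\label{lem:displacement}
For every finite non-empty $F\subseteq V$ and every $n\geq1$,
\[
\frac1{\deg(F)}\sum_{x\in F}\deg(x)D_n(x)\leq\frac12\Sigma_n+n^2\phi(F).
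\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:displacement}]
Conditioning on the first step gives
\[
\deg(x)\bigl(D_{k+1}(x)-D_k(x)\bigr)=\frac12\sum_{y\sim x}\sum_z\bigl(P^k(y,z)-P^k(x,z)\bigr)d(x,z).
\]
Sum this over $x\in F$. An edge of $\partial F$ contributes at most $(k+1)/2$. The two orientations of an edge $\{x,y\}$ inside $F$ together contribute
\[
\frac12\sum_z\bigl(P^k(y,z)-P^k(x,z)\bigr)\bigl(d(x,z)-d(y,z)\bigr)\leq\TV_k,
\]
and there are at most $\deg(F)/2$ such edges. It remains to sum over $0\leq k<n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TVonly}]
The entropy bound is Lemma~\ref{lem:entropy}. Form the sets $W_\omega$ of Section~\ref{sec:partition} with the given $R$. They and their subsets satisfy the required size bounds. By Lemmas~\ref{lem:sets} and~\ref{lem:displacement}, for every finite non-empty $F$,
\begin{align*}
\int\deg(W_\omega\cap F)\,d\mu(\omega)&=\sum_{x\in F}\deg(x)\mu(A_x)\geq\Bigl(\frac34-\frac{n^2\phi(F)}R\Bigr)\deg(F),\\
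\int|\partial(W_\omega\cap F)|\,d\mu(\omega)&\leq\Bigl(\phi(F)+\TV_n+\frac1{2R}\Bigr)\deg(F).
\end{align*}
As $\phi(F)\to0$, the second bound divided by the first tends to $\frac23(2\TV_n+1/R)$. By amenability we can therefore choose $F$ and $\omega$ so that $W_\omega\cap F$ is non-empty and has ratio at most $2\TV_n+1/R$.
\end{proof}

\section{Non-amenable graphs with small total variation profile}\label{sec:example}

This section is devoted to Theorem~\ref{thm:example}. The idea is as follows. On a binary tree whose edges are subdivided into paths of length $\ell$, both $h$ and $\TV_\infty$ have order $1/\ell$, and the walk gains one generation in time of order $\ell^2$. We take many copies of this tree and add edges that change the generation at unit rate, without drift. The Cheeger constant remains at least of order $1/\ell$. However, the generation now has unit variance and drift of order $\ell^{-2}$, so the walk typically backtracks through about $\ell^2$ generations before escaping, and this hides its starting point.

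The new edges are those of Diestel--Leader graphs \cite{DL}. The idea of adding edges to a tree to suppress harmonic functions while keeping non-amenability appears, with a different construction, in work of Benjamini and Kozma \cite{BK}.

\subsection{The graph and its Cheeger constant}

Fix integers $k,\ell\geq1$. The case $k=1$ already gives the theorem for $M=10$. Put $q=2^k$, $L=k\ell$, and $m_i=2^{\lfloor i/\ell\rfloor}$ for $0\leq i<L$. Let $\T$ be the $(q+1)$-regular tree with a distinguished end, so that each vertex has one parent and $q$ children. Give each $u\in\T$ a level $|u|\in\Z$ that increases by one from parent to child. On $U=\T\times\T\times\{0,\ldots,L-1\}$ we place the following weighted edges:
\begin{itemize}
\item a \textbf{slow} edge of weight $qm_i$ between $(u,w,i-1)$ and $(u,w,i)$, for $1\leq i<L$;
\item a \textbf{slow} edge of weight $q$ between $(u,w,L-1)$ and $(u',w,0)$, for each child $u'$ of $u$;
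\item a \textbf{fast} edge of weight $m_i$ between $(u,w,i)$ and $(u',w',i)$, for each child $u'$ of $u$, where $w'$ is the parent of $w$.
\end{itemize}
We call $i$ the \textbf{phase} and $z=L|u|+i$ the \textbf{height} of $(u,w,i)$. Slow edges change the height by $1$ and fast edges change it by $L$. Let $b(z)=2$ if $\ell$ divides $z+1$, and $b(z)=1$ otherwise. At a point of height $z$ and phase $i$, the total weights of the upward slow, downward slow, upward fast and downward fast edges are respectively
\begin{equation}\label{eq:weights}
b(z)\,qm_i,\qquad qm_i,\qquad qm_i,\qquad qm_i.
\end{equation}

Every weight divides $Q=q^2/2$, and the downward slow edges at phase $L-1$ have weight exactly $Q$. Define a simple graph $G$ on $V=U\times(\Z/Q\Z)$ by joining $(a,\sigma)$ to $(a',\sigma')$ whenever $a$ and $a'$ are joined by an edge of weight $c$ and $\sigma\equiv\sigma'$ modulo $Q/c$. Each vertex above $a$ then has exactly $c$ neighbors above $a'$, so the degree at phase $i$ is at most $5qm_i\leq10\cdot4^{k-1}$. The graph $G$ is connected, since $U$ is connected and edges of weight $Q$ lift to complete bipartite graphs. It is quasi-transitive, since pairs of end-fixing automorphisms of $\T$ act on it with finitely many orbits.

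The function $\xi(z)=\ell+(z\bmod\ell)$ takes values in $[\ell,2\ell)$ and satisfies
\begin{equation}\label{eq:xi}
b(z)\xi(z+1)-\xi(z)=1\qquad\text{for every }z\in\Z.
\end{equation}

\begin{lemma}\label{lem:h}
The graph $G$ has $h\geq1/(10\ell)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:h}]
Send $\xi(z)$ units of flow upward along each slow edge of $G$ between heights $z-1$ and $z$. By \eqref{eq:weights} and \eqref{eq:xi}, the net flow out of a vertex $x$ of phase $i$ is $qm_i\geq\deg(x)/5$. Summing over a finite set $W$ gives $\deg(W)/5\leq2\ell|\partial W|$.
\end{proof}

\subsection{Reduction to the lowest level visited}

It is convenient to use the continuous-time walk on $G$ that, from a vertex of phase $i$, crosses each edge at rate $1/(qm_i)$. It has the same harmonic functions as $P$, and its projection $(u_t,w_t,i_t)$ to $U$ is a Markov chain. Write its height as $Z_t=A_t+LB_t$, where $B_t=-|w_t|$. Slow moves change only $A$, and fast moves change only $B$. Since $b$ is $L$-periodic, \eqref{eq:weights} shows that $A$ and $B$ are independent nearest-neighbor chains on $\Z$. The chain $A$ moves up at rate $b(A)$ and down at rate $1$, and $B$ moves each way at rate $1$. The height is a Markov chain with generator
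\[
\cL g(z)=b(z)\bigl(g(z+1)-g(z)\bigr)+\bigl(g(z-1)-g(z)\bigr)+\bigl(g(z+L)+g(z-L)-2g(z)\bigr),
\]
which commutes with translation by $L$.

Let $\theta=(\sum_{z=1}^L\xi(z))^{-1}$, so that $\theta\leq1/(k\ell^2)$. Define an increasing function $S:\Z\to\mathbb R$ by $S(0)=0$ and $S(z)-S(z-1)=\theta\xi(z)$. Then
\begin{equation}\label{eq:S}
S(z+L)=S(z)+1\qquad\text{and}\qquad\cL S\equiv\theta,
\end{equation}
the second identity following from \eqref{eq:xi}. Both $S(Z_t)-\theta t$ and $S(A_t)-\theta t$ are martingales, with jumps of size at most $1$ occurring at rate at most $5$. In particular $Z_t\to+\infty$ almost surely, and the lowest level $J=\min_{t\geq0}|u_t|$ is finite.

\begin{lemma}\label{lem:meet}
Two independent copies of $A$ meet almost surely. If they start at adjacent integers, their meeting time $\tau$ satisfies $\P(\tau>t)\preceq t^{-1/2}$. The same holds for $B$.
\end{lemma}

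\begin{proof}[Proof of Lemma~\ref{lem:meet}]
Let $Y$ be $|S(A')-S(A)|/(\theta\ell)$ or $|B'-B|$, stopped at $\tau$. The copies cannot cross without meeting, so $Y$ is a non-negative martingale. Before $\tau$ it jumps at rate at least $4$, and its jumps have size between $1$ and $2$. For $y>Y_0$, let $\tau_y$ be its exit time from $(0,y)$. Optional stopping gives $\P(Y_{\tau_y}\geq y)\leq Y_0/y$ and $4\E\tau_y\leq\sup_t\E Y_{t\wedge\tau_y}^2\leq(y+2)Y_0$. Taking $y=\sqrt t$ yields $\P(\tau>t)\preceq Y_0/\sqrt t$, a bound that is trivial when $\sqrt t\leq Y_0$. For adjacent starting points $Y_0\leq2$.
\end{proof}

\begin{lemma}\label{lem:reduction}
For all adjacent $x,y\in V$,
\[
\lim_{n\to\infty}\|P^n(x,\cdot)-P^n(y,\cdot)\|_{\TV}\leq\Delta(x,y):=\frac12\sum_{j\in\Z}\bigl|\P_x(J=j)-\P_y(J=j)\bigr|.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
We first pass to a harmonic function, as in the zero--two law \cite{Derriennic}. Choose sets $E_n$ such that $f_n=P^n\one_{E_n}$ satisfies $f_n(x)-f_n(y)=\|P^n(x,\cdot)-P^n(y,\cdot)\|_{\TV}$. By laziness, $\|Pf_n-f_n\|_\infty$ is at most the total variation distance between $\mathrm{Bin}(n,1/2)$ and $\mathrm{Bin}(n+1,1/2)$, which tends to zero. A subsequential pointwise limit $f:V\to[0,1]$ is therefore harmonic, and it suffices to prove that $f(x)-f(y)\leq\Delta(x,y)$.

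Two walks started above the same point of $U$ can be coupled to have the same projection, and to merge when this projection first crosses an edge of weight $Q$. This happens almost surely, because the phase is an irreducible finite chain. Hence $f$ is a function on $U$. For every $t$, it follows that $f(x)-f(y)$ is at most the total variation distance between the laws of $(u_t,w_t,i_t)$ under $\P_x$ and $\P_y$.

Let $J_t=\min_{s\leq t}|u_s|$, $K_t=\min_{s\leq t}|w_s|$, and $\Xi_t=(A_t,B_t,J_t,K_t)$. The path of $(A,B)$ determines $\Xi_t$, which in turn determines $|u_t|$, $|w_t|$ and $i_t$. Given this path, every step to a child in either tree selects that child uniformly and independently. Thus $u_t$ is conditionally uniform among the level-$|u_t|$ descendants of the level-$J_t$ ancestor of $u_0$. Independently, $w_t$ is uniform among the level-$|w_t|$ descendants of the level-$K_t$ ancestor of $w_0$. In each tree the coordinates of $x$ and $y$ are equal or adjacent, so they have the same ancestor at every level not exceeding either of their levels. For each value of $\Xi_t$ possible from both starting points, the two conditional laws of $(u_t,w_t,i_t)$ therefore agree. Using primes for the walk from $y$, we obtain
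\begin{equation}\label{eq:Xi}
f(x)-f(y)\leq\P(\Xi_t\neq\Xi_t')
\end{equation}
for every $t$ and every coupling of $(A,B)$ with $(A',B')$.

Given $\eps>0$, choose $t_0$ such that $\P(J_{t_0}\neq J)\leq\eps$ from both starting points. Couple the paths up to time $t_0$ so that $\P(J_{t_0}\neq J'_{t_0})\leq\Delta(x,y)+2\eps$. After $t_0$, run $A$ and $A'$ independently until they meet and together thereafter, and independently do the same with $B$ and $B'$. By Lemma~\ref{lem:meet}, $(A_t,B_t)=(A_t',B_t')$ for all large $t$. Since $B$ is unbounded above, also $K_t=K_t'$ for all large $t$. As $t\to\infty$, the right side of \eqref{eq:Xi} thus converges to $\P(J\neq J')\leq\Delta(x,y)+4\eps$.
\end{proof}

\subsection{The law of the lowest level}

It remains to prove the following estimate.

\begin{prop}\label{prop:Delta}
We have $\Delta(x,y)\preceq\theta$ for all adjacent $x,y\in V$.
\end{prop}

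Since $\Delta\leq1$, we may assume in the proof that $\theta$ is smaller than a suitable universal constant. Let $\psi(z)$ be the probability that the height process started at $z$ is ever negative, so that $\psi(z)=1$ for $z<0$ and $\cL\psi(z)=0$ for $z\geq0$. If $x$ has height $z$, then $\P_x(J<j)=\psi(z-jL)$, and hence
\begin{equation}\label{eq:pi}
\P_x(J=j)=\pi(z-jL),\qquad\text{where}\qquad\pi(z)=\psi(z-L)-\psi(z).
\end{equation}
We therefore need to sum second differences of $\psi$. We will approximate $\psi$ to within $O(\theta)$ by an explicit function, and then apply a gradient estimate to the error twice.

\begin{lemma}\label{lem:psi}
If $\theta$ is small enough, then for every $z\geq0$,
\[
\psi(z)\geq e^{-\theta(S(z)+1)}\qquad\text{and}\qquad\bigl|\psi(z)-e^{-\theta S(z)}\bigr|\preceq\theta e^{-\theta S(z)/2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
For $0<a\leq\theta$ we compute
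\[
e^{aS(z)}\cL e^{-aS}(z)=b(z)\bigl(e^{-a\theta\xi(z+1)}-1\bigr)+\bigl(e^{a\theta\xi(z)}-1\bigr)+2(\cosh a-1).
\]
By \eqref{eq:xi} and Taylor's theorem, the right side equals $-a\theta+a^2$ plus a non-negative error of order at most $a^2\theta^2\ell^2+a^4\preceq a\theta^2$. Thus there is a universal $C_0$ such that $e^{-\theta S}$ is subharmonic and $e^{-(\theta-C_0\theta^2)S}$ is superharmonic for $\cL$. We assume that $C_0\theta\leq1/4$.

When $Z$ first becomes negative we have $-1\leq S(Z)<0$, and if it never does then $S(Z_t)\to\infty$. Optional stopping gives
\[
e^{-\theta(S(z)+1)}\leq\psi(z)\leq e^{-(\theta-C_0\theta^2)S(z)}.
\]
The lower bound differs from $e^{-\theta S(z)}$ by at most $\theta e^{-\theta S(z)}$. The upper bound differs from it by at most $C_0\theta^2S(z)e^{-3\theta S(z)/4}\preceq\theta e^{-\theta S(z)/2}$.
\end{proof}

For $z\in\Z$ and $r\geq0$, write $I(z,r)=\{v\in\Z:|S(v)-S(z)|\leq r\}$.

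\begin{lemma}\label{lem:gradient}
Let $1\leq r\leq\theta^{-1/2}$ and $z'-z\in\{1,L\}$. If $g:\Z\to\mathbb R$ is such that $\cL g$ is constant on $I(z,r)$, then
\[
|g(z')-g(z)|\preceq\frac1r\max_{I(z,r+1)}|g|.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gradient}]
Since $z'\in I(z,1)$, we may assume that $r\geq4$. Start $(A,B)$ at $(z,0)$. Start $(A',B')$ at $(z+1,0)$ if $z'=z+1$, and at $(z,1)$ otherwise. Keep the agreeing coordinates equal, and run the other two independently until they meet, at time $\tau$. Let $\zeta$ be the first time that $Z$ or $Z'$ leaves $I(z,r)$, and let $T=\tau\wedge\zeta\wedge r^2$. Up to time $T$, both heights stay in $I(z,r+1)$ and $g(Z_t')-g(Z_t)$ is a martingale. Consequently
\[
|g(z')-g(z)|\leq2\max_{I(z,r+1)}|g|\cdot\bigl(\P(\tau>r^2)+\P(T=\zeta)\bigr).
\]
Lemma~\ref{lem:meet} gives $\P(\tau>r^2)\preceq1/r$ and $\E T\preceq r$. The martingales $S(Z_t)-S(z)-\theta t$ and $S(Z'_t)-S(z')-\theta t$ each have second moment at most $5\E T$ at time $T$. If $T=\zeta$, then one of them has modulus at least $r-2\geq r/2$ at that time, because $\theta T\leq1$ and $|S(z')-S(z)|\leq1$. By Chebyshev's inequality, $\P(T=\zeta)\preceq1/r$.
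\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Delta}]
Let $z'-z\in\{1,L\}$ and write $s=S(z)$. We claim that
\begin{equation}\label{eq:second}
|\pi(z')-\pi(z)|\preceq\theta\,(s^{-2}+\theta)\,e^{-\theta s/2}\qquad\text{if }s\geq5.
\end{equation}
Put $r=\min\{s/5,\theta^{-1/2}\}\geq1$, so that $I(z,5r)$ consists of non-negative integers, and define
\[
g(v)=\psi(v)-e^{-\theta s}\bigl(1-\theta(S(v)-s)\bigr).
\]
By \eqref{eq:S}, $\cL g$ is constant on $I(z,5r)$. On the same set, Lemma~\ref{lem:psi} and Taylor's theorem give
\[
|g|\preceq\theta e^{-\theta s/2}+\theta^2r^2e^{-\theta s}\preceq\theta e^{-\theta s/2}.
\]
Let $\tilde g(v)=g(v-L)-g(v)=\pi(v)-\theta e^{-\theta s}$. For $v\in I(z,r+1)$ we have $I(v-L,r+1)\subseteq I(z,2r+3)\subseteq I(z,5r)$. Lemma~\ref{lem:gradient}, applied to $g$ and the pair $(v-L,v)$, therefore gives
\[
\max_{I(z,r+1)}|\tilde g|\preceq r^{-1}\theta e^{-\theta s/2}.
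\]
Since $\cL$ commutes with translation by $L$, we also have $\cL\tilde g=0$ on $I(z,r)$. Applying Lemma~\ref{lem:gradient} to $\tilde g$ and the pair $(z,z')$ yields $|\pi(z')-\pi(z)|\preceq r^{-2}\theta e^{-\theta s/2}$, which proves \eqref{eq:second}.

Now let $z<z'$ be the heights of $x$ and $y$, in some order. By \eqref{eq:pi},
\[
2\Delta(x,y)=\sum_{j\in\Z}|\pi(z'+jL)-\pi(z+jL)|.
\]
The numbers $s=S(z+jL)$ run through a translate of $\Z$. By \eqref{eq:second}, the terms with $s\geq5$ sum to $O(\theta)$. The terms with $s<-1$ vanish, since $\pi=0$ on the negative integers. Each of the six remaining terms is $O(\theta)$, since Lemma~\ref{lem:psi} gives $0\leq\pi(v)\leq1-\psi(v)\leq\theta(S(v)+1)$ for $v\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $k$ be the largest integer with $10\cdot4^{k-1}\leq M$, so that $k\asymp\log M$. The graph $G$ has degrees at most $M$, and $h\geq1/(10\ell)$ by Lemma~\ref{lem:h}. It has finitely many orbits of edges, so the supremum defining $\TV_n$ commutes with the limit $n\to\infty$. Lemma~\ref{lem:reduction} and Proposition~\ref{prop:Delta} give $\TV_\infty\preceq\theta\leq1/(k\ell^2)$.
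\end{proof}

\section{Optimality of the exponents}\label{sec:exponents}

We finish by proving Theorem~\ref{thm:exponents}. The graph is a lamplighter over $\Z$ whose lamps take values in expanders, with the two kinds of move on each lamp made available at distant places. This device is due to Brieussel and Zheng \cite{BZ}. Here we reuse each lamp periodically along $\Z$, which keeps the profile $\TV_n$ small. In this section constants may depend on $\alpha$, $\beta$ and $\gamma$.

By \cite{MSS}, repeated $2$-lifts of $K_{3,3}$ provide, for every $N\geq0$, a connected $3$-regular bipartite graph with $9\cdot2^N$ edges whose eigenvalues other than $\pm3$ have modulus at most $2\sqrt2$. Let $\mathcal E_N$ be its edge set. On $\ell^2(\mathcal E_N)$, let $\Pi_0$ average over the three edges with the same left endpoint, and let $\Pi_1$ average over those with the same right endpoint. These are orthogonal projections, and $\Pi_0\Pi_1$ and $\Pi_1\Pi_0$ have norm at most $\rho=2\sqrt2/3<1$ on functions of mean zero.

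Put $\kappa=2-(1-\alpha)/\beta\in(0,1]$, and fix $0<\eps<\kappa$ so small that
\begin{equation}\label{eq:eps}
\frac{1-2\eps}\beta>2+2\eps\qquad\text{and}\qquad\gamma\Bigl(\frac{\alpha-2\eps}\beta-2\eps\Bigr)>1.
\end{equation}
Given powers of two $\ell_1<\ell_2<\cdots$, let $m_s$ be the largest power of two not exceeding $\ell_s^{\kappa-\eps}$, and set
\[
T_s=\ell_s^{(1-2\eps)/\beta},\qquad N_s=\lfloor T_s\ell_s^{-2-\eps}\rfloor,\qquad p_s=\ell_s/m_s,\qquad T_0=2.
\]
We take $\ell_1$ large and $\ell_{s+1}^\eps>T_s$ for all $s\geq1$. Then the $p_s$ are strictly increasing powers of two, and
\begin{equation}\label{eq:params}
T_s\geq\ell_s^{2+2\eps}\qquad\text{and}\qquad m_s\ell_s^{-2}\leq T_s^{\alpha-1}.
\end{equation}

An edge $\{j,j+1\}$ of $\Z$ has \textbf{scale} $s$ if $j\equiv p_s/2$ modulo $p_s$; no edge has two scales. Such an edge has \textbf{type} $\lfloor j/\ell_s\rfloor\bmod2$, and it \textbf{controls} the lamp indexed by $(s,j\bmod\ell_s)$, which takes values in $\mathcal E_{N_s}$. There are thus $m_s$ lamps of scale $s$, and the edges controlling any one of them are spaced $\ell_s$ apart and alternate in type. All edges without a scale control a single extra lamp with three values.

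The vertices of $G$ are the pairs $(j,\eta)$, where $j\in\Z$ and $\eta$ is a lamp configuration differing from a fixed one in finitely many places. We join $(j,\eta)$ to $(j+1,\eta')$ if $\eta$ and $\eta'$ agree away from the lamp controlled by $\{j,j+1\}$, and their values at that lamp have the same left endpoint (for type $0$) or the same right endpoint (for type $1$). If it is the extra lamp, the two values are unrestricted. The graph $G$ is connected and $6$-regular. The lazy walk on $G$ projects to a lazy walk on $\Z$, which we call the base walk. Given the base walk the lamps evolve independently, a lamp of scale $s$ being updated by $\Pi_i$ whenever an edge of type $i$ controlling it is crossed.

Theorem~\ref{thm:exponents} follows from the next three lemmas. Let $v_s=(9\cdot2^{N_s})^{m_s}$ be the number of configurations of the lamps of scale $s$.

\begin{lemma}\label{lem:iso}
We have $\limsup_{v\to\infty}(\log v)^\gamma\Phi(v)=\infty$.
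\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
Fix $s$. Let $K$ be the Markov kernel that moves from $j$ to $j+1$, updating the lamp if the edge crossed has scale $s$ and leaving $\eta$ unchanged otherwise. It is doubly stochastic and supported on edges of $G$. If we start from counting measure on a finite set $W$, at most $|\partial W|$ units of mass leave $W$ at each step. On the other hand, $K^{2\ell_s}$ translates $j$ and applies $\Pi_0\Pi_1$ or $\Pi_1\Pi_0$ to each lamp of scale $s$. The tensor product of these operators is within $\rho$, in norm, of the average over all $v_s$ configurations. Therefore
\[
|W|-2\ell_s|\partial W|\leq\langle\one_W,K^{2\ell_s}\one_W\rangle\leq\rho|W|+|W|^2/v_s,
\]
and so $\Phi((1-\rho)v_s/2)\succeq1/\ell_s$. Since $\log v_s\asymp m_sN_s\asymp\ell_s^{(\alpha-2\eps)/\beta-2\eps}$, the claim follows from \eqref{eq:eps}.
\end{proof}

\begin{lemma}\label{lem:TVupper}
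We have $\TV_n\preceq n^{-\beta}$ for all $n\geq1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:TVupper}]
It suffices to prove that $\TV_n\preceq n^{-1/2}\log n$ when $T_{s-1}\leq n\leq\ell_s^{2-2\eps}$. Indeed, for $\ell_s^{2-2\eps}\leq n\leq T_s$, monotonicity then gives $\TV_n\preceq\ell_s^{-1+2\eps}=T_s^{-\beta}\leq n^{-\beta}$.

Start two walks at adjacent vertices $(j,\eta)$ and $(j+1,\eta')$. We use the usual lamplighter coupling, as in \cite{HL}. Until the base walks meet, at time $\tau$, a fair coin decides at each step which of them moves; afterwards they move together. Let $R$ be the diameter of the union of their ranges at time $\tau$. We have $\P(\tau>r^2)\preceq1/r$ and hence $\E[\tau\wedge r^2]\preceq r$, so Doob's inequality gives $\P(R>r)\preceq1/r$. By the reflection principle, the conditional probability that this union is not covered again in the $\lfloor n/2\rfloor$ steps after $\tau$ is $O(R/\sqrt n)$. Thus, outside an event of probability
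\[
O\bigl(n^{-1/2}+\E\min\{1,R/\sqrt n\}\bigr)=O(n^{-1/2}\log n),
\]
the base walks are at the same place at time $n$ and have crossed the same set of edges, which includes $\{j,j+1\}$.

Since $\ell_s^2\geq n^{1+\eps}$, the ranges have length less than $\ell_s$ outside a further event of probability $O(\exp(-cn^\eps))$. Off these two events, at most one controlling edge has been crossed for each lamp of scale at least $s$. Such a lamp is either untouched and equal in the two walks, or uniform on the same three values in both. The extra lamp likewise has the same conditional law in both walks.

Now consider a scale $r<s$. Divide time into blocks of length $\ell_r^2$, and let $\nu$ count the complete blocks up to time $n$ over which a given base walk is displaced by at least $2\ell_r$. Blocks are counted independently, with probability bounded below, so $\E\rho^\nu\leq\exp(-cn/\ell_r^2)$ for a universal $c>0$. In each counted block every lamp of scale $r$ receives updates of both types. Its conditional law is therefore within $|\mathcal E_{N_r}|^{1/2}\rho^\nu$ of uniform in total variation. The lamps of scale $r$ thus contribute at most
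\[
6m_r2^{N_r/2}\exp(-cn/\ell_r^2)
\]
to the distance between the two walks. As $n\geq T_r$, we have $N_r\leq\ell_1^{-\eps}n/\ell_r^2$, and $n/\ell_r^2\geq n^{\eps/2}$ by \eqref{eq:params}. For $\ell_1$ large the contribution is at most $6n\exp(-cn^{\eps/2}/2)$. There are at most $n$ such scales, so their total is $O(n^{-1/2})$.
\end{proof}

\begin{lemma}\label{lem:Hupper}
We have $H_n^*\preceq n^\alpha$ for all $n\geq1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:Hupper}]
Let $T_{s-1}\leq n\leq T_s$ and fix any starting vertex. The range and endpoint of the base walk, together with the extra lamp, have entropy $O(\log n)$. By \eqref{eq:params}, the lamps of scales below $s$ have entropy at most $\sum_{r<s}\log v_r\preceq\sum_{r<s}T_r^\alpha\preceq n^\alpha$.

For a lamp of scale $r\geq s$, let $\nu$ be the number of maximal runs of equal type in its sequence of updates. The value of the lamp moves a distance at most $\nu$ in the line graph of the expander, which is $4$-regular. The entropy of a random vertex of such a graph is at most a constant times one plus its mean distance from a fixed vertex. Since the range determines whether $\nu=0$, the conditional entropy of the lamp given the range is $O(\E\nu)$. The base walk is displaced by at least $\ell_r-1$ between the starts of consecutive runs, so orthogonality of martingale increments gives $\E\nu\leq\P(\nu\geq1)+4n/\ell_r^2$.

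Every edge $\{j,j+1\}$ of scale at least $s$ has $j$ divisible by $p_s/2$, so the expected number of such edges crossed is $O(1+\sqrt n/p_s)$. The total conditional entropy of the lamps of scale at least $s$ therefore has order at most
\[
1+\frac{m_s\sqrt n}{\ell_s}+n\sum_{r\geq s}\frac{m_r}{\ell_r^2}.
\]
By \eqref{eq:params}, the last term is $O(nT_s^{\alpha-1})=O(n^\alpha)$. The middle term is at most the last if $n\geq\ell_s^2$, and is at most $n^\alpha$ if $\alpha\geq1/2$. In the remaining case, \eqref{eq:params} gives $m_s\leq\ell_s^{2\alpha}$, so the middle term is at most $\sqrt n\,\ell_s^{2\alpha-1}\leq n^\alpha$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AS}
O.~Angel and Y.~Spinka.
\newblock Pairwise optimal coupling of multiple random variables.
\newblock arXiv:1903.00632, 2019.

\bibitem{BK}
I.~Benjamini and G.~Kozma.
\newblock Nonamenable Liouville graphs.
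\newblock arXiv:1010.3365, 2010.

\bibitem{BHM}
C.~Brena, T.~Hutchcroft, and F.~M\"unch.
\newblock Transitive graphs of non-negative Ollivier--Ricci curvature have polynomial growth.
\newblock arXiv:2512.03968.

\bibitem{BZ}
J.~Brieussel and T.~Zheng.
\newblock Speed of random walks, isoperimetry and compression of finitely generated groups.
\newblock {\em Ann. of Math. (2)}, 193(1):1--105, 2021.

\bibitem{CKR}
G.~C\u{a}linescu, H.~Karloff, and Y.~Rabani.
\newblock Approximation algorithms for the 0-extension problem.
\newblock {\em SIAM J. Comput.}, 34(2):358--372, 2005.

\bibitem{Derriennic}
Y.~Derriennic.
\newblock Lois ``z\'ero ou deux'' pour les processus de Markov. Applications aux marches al\'eatoires.
\newblock {\em Ann. Inst. H. Poincar\'e Sect. B}, 12(2):111--129, 1976.

\bibitem{DL}
R.~Diestel and I.~Leader.
\newblock A conjecture concerning a limit of non-Cayley graphs.
\newblock {\em J. Algebraic Combin.}, 14(1):17--25, 2001.

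\bibitem{EK}
A.~Erschler and A.~Karlsson.
\newblock Homomorphisms to $\mathbb R$ constructed from random walks.
\newblock {\em Ann. Inst. Fourier}, 60(6):2095--2113, 2010.

\bibitem{Gournay}
A.~Gournay.
\newblock Entropy, isoperimetry and the total variation profile of random walks.
\newblock arXiv:2610.16834, 2026.

\bibitem{HL}
T.~Hutchcroft and I.~M. Lopez.
\newblock A relation between isoperimetry and total variation decay with applications to graphs of non-negative Ollivier-Ricci curvature.
\newblock arXiv:2411.04988, 2024.

\bibitem{LP}
R.~Lyons and Y.~Peres.
\newblock {\em Probability on Trees and Networks}.
\newblock Cambridge University Press, 2016.

\bibitem{MSS}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava.
\newblock Interlacing families I: Bipartite Ramanujan graphs of all degrees.
\newblock {\em Ann. of Math. (2)}, 182(1):307--325, 2015.

\bibitem{MS}
F.~M\"unch and J.~Salez.
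\newblock Mixing time and expansion of non-negatively curved Markov chains.
\newblock {\em J. \'Ec. polytech. Math.}, 10:575--590, 2023.

\bibitem{Salez}
J.~Salez.
\newblock Sparse expanders have negative curvature.
\newblock {\em Geom. Funct. Anal.}, 32(6):1486--1513, 2022.

\bibitem{poly1}
Bounded-degree graphs with nonnegative Ollivier-Ricci curvature have polynomial volume growth.
\newblock Preprint, arXiv:2612.08697, 2026.

\bibitem{poly2}
A short proof of polynomial growth under nonnegative Ollivier--Ricci curvature.
\newblock Preprint, arXiv:2612.15157, 2026.

\end{thebibliography}
}

\end{document}
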